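\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\SSE}{\textsc{Small-Set Expansion}}

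\title{A Direct Reduction from Small-Set Expansion\\ to Expanding Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavendra, Steurer and Tulsiani (CCC 2012) reduced \SSE{} to unique games whose constraint graphs expand as well as a Gaussian noise graph, up to an arbitrarily small additive error. They concluded that the Small-Set Expansion Hypothesis is equivalent to the Unique Games Conjecture on small-set expanders. Their proof composes an earlier reduction with a modified long code and relies on the Majority is Stablest theorem.

We give a short, self-contained proof of their reduction theorem and of their hardness amplification theorem for graph expansion, with slightly better completeness. It uses no influences, no invariance principle and no intermediate unique game. Soundness comes from revealing the coordinates of a symmetric function one at a time. Symmetry bounds the variance of each increment, and small-set expansion makes the third moment negligible by comparison. A Taylor expansion due to De, Mossel and Neeman then gives the Gaussian bound.
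\end{abstract}

\tableofcontents

\section{Introduction}

The expansion $\Phi_G(S)$ of a vertex set $S$ in a regular graph $G$ is the probability that one step of the random walk, started at a random vertex of $S$, ends outside $S$. The second eigenvalue of $G$ tells us whether some set with at most half the vertices has expansion close to $0$. No efficient test of comparable quality is known when the volume $\mu(S)=|S|/|V|$ is required to be a small constant.

\paragraph{Small-Set Expansion.}
Raghavendra and Steurer \cite{RS10} conjectured that there is no such test. In the problem \SSE$(\eta,\delta)$, the input is a regular graph $G$ that is promised to fall under one of two cases:
\begin{description}
\item[\yes:] some set $S$ of volume $\delta$ has $\Phi_G(S)\le\eta$;
\item[\no:] every set $S$ of volume $\delta$ has $\Phi_G(S)\ge1-\eta$.
\end{description}

\begin{hypothesis*}[Small-Set Expansion Hypothesis \cite{RS10}]
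For each $\eta>0$, the problem \SSE$(\eta,\delta)$ is NP-hard for some $\delta>0$.
\end{hypothesis*}

\paragraph{Unique Games.}
The hypothesis implies Khot's Unique Games Conjecture \cite{Khot02,RS10}. Raghavendra, Steurer and Tulsiani \cite{RST12} showed that it implies more: unique games stay hard when the constraint graph of a \no{} instance is promised to have nearly Gaussian expansion. Their construction also gives hardness for \textsc{Balanced Separator} and \textsc{Minimum Linear Arrangement}. Recent preprints announce proofs of the Unique Games Conjecture \cite{OAI26a} and of constant-factor hardness for uniform sparsest cut \cite{OAI26b}. Neither announced statement includes this promise of expansion, and we use neither.

The soundness proof in \cite{RST12} has several layers. A spectral analysis of a noise operator ``with leakage'' shows that most long codes have about the same mean. Majority is Stablest \cite{MOO10}, which rests on the invariance principle, hypercontractivity and Borell's theorem, then supplies influential coordinates. These are decoded, as in \cite{KKMO07}, into an assignment for the unique game of \cite{RS10}. That assignment is decoded in turn into a non-expanding set, whose volume is finally adjusted to $\delta$. The later adaptations that we know of \cite{LRV13,Man17,GL23} keep the long code and the decoding of influences. Raghavendra and Schramm \cite{RSch14} amplify expansion gaps by random walks, which is a different statement from the ones considered here.

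\subsection{Results (Informal Description)}

We give a new proof of the main theorem of \cite{RST12} that needs none of these layers.

\begin{theorem*}[Main Theorem, Informal]
\SSE{} reduces to distinguishing nearly satisfiable unique games from unique games that have small value and whose constraint graphs have nearly Gaussian expansion.
\end{theorem*}

A vertex of our graph is a tuple of vertices of $G$, each carrying a rank and a label. To cross an edge, we resample a few entries, move all entries along $G$, and shuffle. The analysis uses only calculus, convexity and the Cauchy--Schwarz inequality. It is given in full in Sections~\ref{sec:more} and~\ref{sec:reduction}.

Several ingredients come from earlier work. Shuffled tuples of about $1/\delta$ vertices were introduced in \cite{RS10}. Our graph is a stripped-down relative of the one in \cite{RST12}: ranks take the place of their blocks, and the quotient that turns the graph into a unique game is theirs. Selecting the entry of least rank is min-wise hashing \cite{Bro97}. The function $J$ below is due to Mossel and Neeman \cite{MN15}. Its Taylor expansion, applied coordinate by coordinate with third-moment errors, is the method by which De, Mossel and Neeman \cite{DMN16} reproved Majority is Stablest.

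De, Mossel and Neeman bound the third moments using hypercontractivity and small influences. Our contribution is to bound them directly from the \no{} case of \SSE{} (Lemmas~\ref{lem:sym} and~\ref{lem:third}), and to arrange the reduction so that the bound holds at every step, whatever has been revealed before. Nothing is then left to decode.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are weighted and may have loops. We view a graph $G$ on $V$ as a symmetric distribution on pairs $(u,v)$, with marginal $\mu$. It is \emph{regular} if $\mu$ is uniform. We put $G(S,T)=\Pr[u\in S,\,v\in T]$ and $\Phi_G(S)=1-G(S,S)/\mu(S)$. Expectations and inner products of functions on $V$ refer to $\mu$. The operator $Gh(u)=\E[h(v)\mid u]$ satisfies $\E Gh=\E h$ and, pointwise, $(Gh)^2\le G(h^2)$.

\paragraph{Unique games.}
A unique game $\cU$ is a distribution on constraints $(u,v,\pi)$, where $u\neq v$ are variables and $\pi$ is a permutation of the alphabet. The constraints $(u,v,\pi)$ and $(v,u,\pi^{-1})$ have equal weight. The value of an assignment $F$ is $\Pr[F(u)=\pi(F(v))]$, and $\opt(\cU)$ is the largest value. The \emph{constraint graph} is the distribution of $(u,v)$.

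\paragraph{Noise.}
Two elements $\omega,\omega'$ of a finite set are \emph{$\rho$-correlated} if $\omega$ is uniform, and $\omega'$ is a copy of $\omega$ with probability $\rho$ and a fresh uniform sample otherwise.

\paragraph{Gaussian graphs.}
Let $\Psi$ and $\psi$ be the standard normal distribution function and density. For standard Gaussians $X,Y$ with correlation $\rho\in(0,1)$, and for $x,y\in[0,1]$, put
\[
J(x,y)=\Pr\bigl[X\le\Psi^{-1}(x),\ Y\le\Psi^{-1}(y)\bigr],\qquad \Gamma_\rho(x)=J(x,x).
\]
The expansion profile of the Gaussian graph $\cG(\rho)$ is $\Phi_{\cG(\rho)}(x)=1-\Gamma_\rho(x)/x$. Thus, for any graph $H$,
\begin{equation}\label{eq:profile}
\Phi_H(S)\ge\Phi_{\cG(\rho)}(\mu(S))-\gamma/\mu(S)
\quad\Longleftrightarrow\quad
H(S,S)\le\Gamma_\rho(\mu(S))+\gamma .
\end{equation}

\section{Results}

We call a promise problem \emph{SSE-hard} if there is an $\eta>0$ such that, for every $\delta\in(0,1)$, \SSE$(\eta,\delta)$ reduces to it in polynomial time. The point is that $\eta$ may not depend on $\delta$. We assume throughout that $\delta|V|$ is an integer and is as large as we like.\footnote{If $\delta|V|$ is not an integer, the input is not a \yes{} instance. Inputs of bounded size can be solved by enumeration. In both cases the reduction outputs a fixed instance with the right answer.}

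\subsection{Unique Games with Expansion}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $q\in\N$, $\e\in(0,1)$ and $\gamma>0$. The following promise problem, whose input is a unique game $\cU$ with alphabet size $q$, is SSE-hard.
\begin{description}
\item[\yes:] $\opt(\cU)>1-2\e$.
\item[\no:] $\opt(\cU)<2q^{-\e/(2-\e)}+\gamma$, and every set $S$ in the constraint graph has
\[
\Phi(S)\ge\Phi_{\cG(1-\e)}(\mu(S))-\gamma/\mu(S).
\]
\end{description}
\end{theorem}

This is \cite[Theorem 3.2]{RST12}, where the completeness is $1-2\e-o(\e)$ and the constant in the soundness is unspecified. It is used there to compare the Small-Set Expansion Hypothesis with the following statement.

\begin{hypothesis}[Unique Games with Small-Set Expansion]\label{hyp:ug}
Given $\e,\zeta\in(0,1)$ and $M\in\N$, there are $\delta=\delta(\e,M)\in(0,1/M)$ and $q=q(\e,\zeta,M)$ for which the following problem on unique games with alphabet size $q$ is NP-hard.
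\begin{description}
\item[\yes:] $\opt(\cU)>1-\e$.
\item[\no:] $\opt(\cU)<\zeta$, and $\Phi(S)>1-\e$ in the constraint graph whenever $\delta\le\mu(S)\le M\delta$.
\end{description}
\end{hypothesis}

\begin{corollary}\label{cor:equiv}
Hypothesis~\ref{hyp:ug} holds if and only if the Small-Set Expansion Hypothesis does.
\end{corollary}

The ``if'' direction is the one proved in \cite{RST12}, and it follows at once from Theorem~\ref{thm:main}. The ``only if'' direction is older. It is quoted in \cite{RST12} from \cite{RS10}, where the hypothesis is worded differently. For completeness, Appendix~\ref{app:converse} proves it for the present wording by the standard long-code argument. We claim no novelty for that appendix, and nothing else depends on it.

\subsection{Amplifying the Hardness of Graph Expansion}

\begin{theorem}\label{thm:graph}
Let $q\in\N$, $\e\in(0,1)$ and $\gamma>0$. The following promise problem, whose input is a regular graph $H$, is SSE-hard.
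\begin{description}
\item[\yes:] The vertices split into $q$ sets, each of volume $1/q$ and expansion less than $2\e$.
\item[\no:] Every set $S$ has $\Phi_H(S)\ge\Phi_{\cG(1-\e)}(\mu(S))-\gamma/\mu(S)$.
\end{description}
\end{theorem}

Halving $\e$ gives \cite[Theorem 3.5]{RST12}, from which that paper reads off its results on \textsc{Balanced Separator} and \textsc{Minimum Linear Arrangement}.

\section{Warm-up: Why Shuffling Suffices}

This section is motivation only. Take $N$ of order $1/\delta$ and consider a candidate graph on $V^N$. An edge is formed by drawing two tuples that are $(1-\e)$-correlated in each coordinate and moving every entry one step in $G$. This graph need not have Gaussian expansion. A \no{} instance $G$ may have two components of equal size. The tuples whose first entry lies in the first component then form a set of expansion $\e/2$, while the Gaussian value is $\Theta(\sqrt\e)$.

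Now shuffle both tuples, so that only symmetric functions matter, and reveal the entries one at a time. For the event ``most entries lie in the first component'', the conditional probability moves in many small increments, and we expect Gaussian behavior. For the event ``some entry lies in $S$'', with $\mu(S)=\delta$, it makes rare large jumps. If $S$ does not expand, these jumps survive the step in $G$, and this will give completeness. If $S$ expands, the step in $G$ spreads each jump into many small increments. The sum of the third moments of the increments separates the two behaviors.

One adjustment is needed. Symmetry makes an increment small in variance only while many entries remain hidden. We therefore make the last $\lceil1/\delta\rceil$ entries of the two tuples independent, so that they never have to be revealed.

\section{Additional Preliminaries}\label{sec:more}

We need two calculus facts. Fix $\rho\in(0,1)$ and write $s=\Psi^{-1}(x)$, $t=\Psi^{-1}(y)$ and $\sigma=\sqrt{1-\rho^2}$. Then $J(x,y)=\int_{-\infty}^s\Psi\bigl((t-\rho z)/\sigma\bigr)\psi(z)\,dz$. So $J$ is continuous on $[0,1]^2$ and smooth in the interior, where
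\begin{equation}\label{eq:der}
J_x=\Psi\Bigl(\frac{t-\rho s}{\sigma}\Bigr),\qquad
J_{xx}=-\frac{\rho\,p}{\psi(s)^2},\qquad
J_{xy}=\frac{p}{\psi(s)\psi(t)},\qquad
J_{yy}=-\frac{\rho\,p}{\psi(t)^2}.
\end{equation}
Here $p=\psi(s)\psi\bigl((t-\rho s)/\sigma\bigr)/\sigma$ is the density of $(X,Y)$ at $(s,t)$, and the last formula follows by symmetry. As $0\le J_x,J_y\le1$, the function $\Gamma_\rho$ is $2$-Lipschitz. As $J$ is concave in $x$, with $J(0,y)=0$ and $J(1,y)=y$, we have
\begin{equation}\label{eq:prod}
xy\le J(x,y).
\end{equation}

\begin{lemma}[\cite{MN15,DMN16}]\label{lem:taylor}
For $\tau\in(0,1/2)$ there is a constant $C=C(\rho,\tau)$ such that, for every finite set $\Omega$, all $\alpha,\beta\colon\Omega\to[\tau,1-\tau]$, and $\rho$-correlated $\omega,\omega'\in\Omega$,
\[
\E J\bigl(\alpha(\omega),\beta(\omega')\bigr)\le J(\E\alpha,\E\beta)+C\bigl(\E|\alpha-\E\alpha|^3+\E|\beta-\E\beta|^3\bigr).
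\]
\end{lemma}

\begin{proof}
Put $\bar\alpha=\alpha-\E\alpha$ and $\bar\beta=\beta-\E\beta$, and expand $J$ to second order at $(x,y)=(\E\alpha,\E\beta)$. The third derivatives of $J$ are bounded on $[\tau,1-\tau]^2$, so the remainder is at most $C(|\bar\alpha(\omega)|^3+|\bar\beta(\omega')|^3)$. The linear term has mean zero. Since $\E\bar\alpha(\omega)\bar\beta(\omega')=\rho\E\bar\alpha\bar\beta$, formulas \eqref{eq:der} show that the quadratic term has mean
\[
-\frac{\rho\,p}{2}\,\E\Bigl(\frac{\bar\alpha}{\psi(s)}-\frac{\bar\beta}{\psi(t)}\Bigr)^2\le0.\qedhere
\]
\end{proof}

The second fact is a standard estimate, which serves only to express our bounds as powers.

\begin{lemma}\label{lem:tail}
$\Gamma_\rho(x)\le2x^{1+\theta}$, where $\theta=(1-\rho)/(1+\rho)$.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt\theta<1$. By \eqref{eq:der}, $\Gamma_\rho'(x)=2\Psi(\kappa s)$, so it suffices to show $\Psi(\kappa s)\le\Psi(s)^{\theta}$. The ratio $w(s)=\Psi(s)/\psi(s)=\int_0^\infty e^{sz-z^2/2}dz$ satisfies $\kappa w(\kappa s)=\int_0^\infty e^{sz-z^2/(2\theta)}dz\le w(s)$. Hence $\log\Psi(\kappa s)-\theta\log\Psi(s)$ has derivative $\kappa/w(\kappa s)-\theta/w(s)\ge0$. It tends to $0$ as $s\to\infty$, so it is never positive.
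\end{proof}

\section{The Reduction}\label{sec:reduction}

Let $G$ be an instance of \SSE$(\eta,\delta)$ with vertex set $V$. Besides $q$ and $\rho=1-\e$, the reduction has one parameter, an integer $k\ge3$. Put
\[
m=\lceil1/\delta\rceil,\qquad N=km,\qquad R=N-m,\qquad\text{so that}\quad k\le\delta N\le2k.
\]
A \emph{particle} is an element of $\Omega=V\times[k^3]\times\Z_q$. Its three components are its \emph{position}, \emph{rank} and \emph{label}. To \emph{move} a particle is to replace its position by a random neighbor in $G$, keeping its rank and label. Moving preserves the uniform distribution on $\Omega$. For a function $h$ on $\Omega$, we write $Gh(\omega)$ for the expected value of $h$ after $\omega$ is moved.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{The Reduction}\smallskip

The graph $H$ has vertex set $\Omega^N$. A random edge $(A,B)$ is generated as follows.
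\begin{enumerate}
\item \textsf{Sample.} Draw independent pairs of particles $(a_1,b_1),\dots,(a_N,b_N)$. For $i\le R$, the particles $a_i,b_i$ are $\rho$-correlated. For $i>R$, they are independent and uniform.
\item \textsf{Move.} Move all $2N$ particles independently, obtaining tuples $a'$ and $b'$.
\item \textsf{Shuffle.} Apply independent uniformly random permutations to the coordinates of $a'$ and $b'$, obtaining $A$ and $B$.
\end{enumerate}
\end{minipage}}
\caption{The graph $H$.}\label{fig:red}
\end{figure}

The graph $H$ of Figure~\ref{fig:red} is regular, and it can be computed in polynomial time because $N$ is a constant. For $\ell\in\Z_q$, let $A+\ell$ be the tuple obtained by adding $\ell$ to every label of $A$. These shifts are automorphisms of $H$.

Call $\Lambda\colon\Omega^N\to\Z_q$ \emph{folded} if $\Lambda(A+\ell)=\Lambda(A)+\ell$ for all $A$ and $\ell$. The shifts then permute the sets $S_\ell=\Lambda^{-1}(\ell)$ transitively, so for every $\ell$,
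\begin{equation}\label{eq:fold}
\mu(S_\ell)=1/q\qquad\text{and}\qquad
\Pr[\Lambda(A)=\Lambda(B)]=q\,H(S_\ell,S_\ell)=1-\Phi_H(S_\ell).
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:comp}
If $G$ is a \yes{} instance, then some folded $\Lambda$ satisfies
\[
\Pr[\Lambda(A)\ne\Lambda(B)]\le\frac{2\e}{1+\e}+\frac{11}{k}+8k\eta .
\]
\end{lemma}

\begin{proof}
Let $S\subseteq V$ have volume $\delta$ and expansion at most $\eta$. Call a particle \emph{marked} if its position lies in $S$. Let $\Lambda(A)$ be the label of the marked particle of least rank in $A$. Break ties by index, and use the first particle if none is marked. The choice of particle ignores the labels, so $\Lambda$ is folded.

Condition on the set $D$ of indices $i$ for which $b_i$ was sampled afresh; this includes all $i>R$. The \emph{pool} consists of $a_1,\dots,a_N$ and the $b_i$ with $i\in D$. It is a list of $N+|D|\le 2N$ independent uniform particles. Its $2|D|$ entries with index in $D$ are \emph{private}, and the others are shared by $a$ and $b$. Consider four events.
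\begin{enumerate}
\item No entry of the pool is marked. This has probability at most $e^{-\delta N}\le1/k$.
\item Two marked entries of the pool have equal rank. This has probability at most $2N^2\delta^2/k^3\le8/k$.
\item One of the $2N$ moves enters or leaves $S$. This has probability at most $2N\cdot2\eta\delta\le8k\eta$.
\item The pool has a unique marked entry of least rank, and that entry is private. The entries are exchangeable, so this has probability at most $2|D|/(N+|D|)$.
\end{enumerate}
If none of these occurs, then $\Lambda(A)$ and $\Lambda(B)$ both equal the label of the same shared particle. Finally, $\E|D|/N\le\e+1/k$, and $x\mapsto2x/(1+x)$ is increasing, concave and $2$-Lipschitz for $x\ge0$. So the fourth bound averages to at most $2\e/(1+\e)+2/k$.
\end{proof}

\subsection{Soundness}

We start with a classical fact about symmetric statistics \cite{Hoe48}.

\begin{lemma}[Symmetry bounds the variance]\label{lem:sym}
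Let $u\colon\Omega^n\to[0,1]$ be invariant under permutations of its arguments, and let $h(\omega)=\E[u\mid\omega_1=\omega]-\E u$. Then $\E h^2\le1/(4n)$.
\end{lemma}

\begin{proof}
The variables $h(\omega_1),\dots,h(\omega_n)$ are independent with mean zero, and each has covariance $\E h^2$ with $u$. Hence $0\le\Var\bigl(u-\sum_jh(\omega_j)\bigr)=\Var u-n\E h^2\le\frac14-n\E h^2$.
\end{proof}

The next lemma is the only place where the \no{} case is used. It is an easy form, for bounded functions, of the connection between small-set expansion and $2\to4$ norms studied in \cite{BBHKSZ12}.

\begin{lemma}[Expansion bounds the third moment]\label{lem:third}
Let $G$ be a \no{} instance. If $h\colon\Omega\to[-1,1]$ satisfies $\E h^2\le\delta/4$, then $\E|Gh|^3\le\delta\sqrt{qk^3\eta}$.
\end{lemma}

\begin{proof}
We first claim that any $\varphi,\chi\colon V\to[0,1]$ with means at most $\delta/4$ satisfy $\ip{\varphi,G\chi}\le\eta\delta$. The values of each function sum to at most $j=\lfloor\delta|V|/2\rfloor$. The form $\ip{\varphi,G\chi}$ is linear in $\varphi$ with nonnegative coefficients. So it does not decrease if we replace $\varphi$ by the indicator of the $j$ vertices with the largest coefficients, and then do the same for $\chi$. The two resulting sets lie in a common set $S$ of volume exactly $\delta$, and $G(S,S)\le\eta\delta$. This proves the claim.

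Now let $\varphi(v)$ and $\chi(v)$ be the averages of $(Gh)^2$ and $h^2$ over the $qk^3$ particles at position $v$. Then $\E\varphi\le\E\chi\le\delta/4$. A particle $\omega$ at position $v$ satisfies both $Gh(\omega)^2\le qk^3\varphi(v)$ and $Gh(\omega)^2\le G(h^2)(\omega)$. Multiplying these and averaging over $\omega$ gives
\[
\E(Gh)^4\le qk^3\ip{\varphi,G\chi}\le qk^3\eta\delta .
\]
By Cauchy--Schwarz, $\E|Gh|^3\le\bigl(\E(Gh)^2\cdot\E(Gh)^4\bigr)^{1/2}\le\delta\sqrt{qk^3\eta}$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $G$ be a \no{} instance, and let $C=C(\rho,1/k)$ be the constant of Lemma~\ref{lem:taylor}. Every $S\subseteq\Omega^N$ satisfies
\[
H(S,S)\le\Gamma_\rho(\mu(S))+\frac4k+4Ck\sqrt{qk^3\eta}.
\]
\end{lemma}

\begin{proof}
Let $f_0(A)$ be the probability that a random shuffle of $A$ lies in $S$. Then $\E f_0=\mu(S)$ and $H(S,S)=\E f_0(a')f_0(b')$. The function $f=\frac1k+(1-\frac2k)f_0$ is symmetric, takes values in $[\frac1k,1-\frac1k]$, and is within $1/k$ of $f_0$. Since $\Gamma_\rho$ is $2$-Lipschitz, it suffices to prove
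\begin{equation}\label{eq:goal}
\E f(a')f(b')\le\Gamma_\rho(\E f)+4Ck\sqrt{qk^3\eta}.
\end{equation}

For $0\le i\le R$, define
\[
X_i=\E[f(a')\mid a_1,\dots,a_i],\qquad Y_i=\E[f(b')\mid b_1,\dots,b_i].
\]
Thus $X_0=Y_0=\E f$. Given the first $R$ pairs $(a_i,b_i)$, the tuples $a'$ and $b'$ are independent. Together with \eqref{eq:prod}, this gives
\begin{equation}\label{eq:end}
\E f(a')f(b')=\E X_RY_R\le\E J(X_R,Y_R).
\end{equation}

Fix $1\le i\le R$ and any values of the first $i-1$ pairs. Averaging over the moves of $a_1,\dots,a_{i-1}$, put
\[
u(\omega_i,\dots,\omega_N)=\E f(a'_1,\dots,a'_{i-1},\omega_i,\dots,\omega_N),\qquad
h(\omega)=\E[u\mid\omega_i=\omega]-\E u .
\]
The function $u$ is symmetric in its $N-i+1>m\ge1/\delta$ arguments, so $\E h^2\le\delta/4$ by Lemma~\ref{lem:sym}. Moving preserves the uniform distribution, so $X_{i-1}=\E u$ and
\[
X_i=X_{i-1}+Gh(a_i).
\]
The increment $Gh(a_i)$ has mean zero, and by Lemma~\ref{lem:third} its third absolute moment is at most $\delta\sqrt{qk^3\eta}$. The same holds for $Y_i-Y_{i-1}$, which is a function of $b_i$. Apply Lemma~\ref{lem:taylor} to the $\rho$-correlated pair $(a_i,b_i)$, and then average over the first $i-1$ pairs:
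\[
\E J(X_i,Y_i)\le\E J(X_{i-1},Y_{i-1})+2C\delta\sqrt{qk^3\eta}.
\]
Sum over $i\le R$. Since $\delta R\le2k$ and $J(X_0,Y_0)=\Gamma_\rho(\E f)$, inequality \eqref{eq:goal} follows from \eqref{eq:end}.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:main}]
Let $\gamma'=\min\{\gamma/(2q),\e^2\}$. Choose $k\ge22/\gamma'$. Then choose $\eta>0$ so that $8k\eta$ and $4Ck\sqrt{qk^3\eta}$ are both at most $\gamma'/2$. Neither choice depends on $\delta$. By Lemmas~\ref{lem:comp} and~\ref{lem:sound}:
\begin{description}
\item[\yes:] some folded $\Lambda$ has $\Pr[\Lambda(A)\ne\Lambda(B)]\le2\e/(1+\e)+\e^2<2\e$;
\item[\no:] every set $S$ has $H(S,S)\le\Gamma_{1-\e}(\mu(S))+\gamma/(2q)$.
\end{description}
In view of \eqref{eq:fold} and \eqref{eq:profile}, this proves Theorem~\ref{thm:graph}.

For Theorem~\ref{thm:main}, write each tuple uniquely as $A=[A]+\ell_A$, where the first particle of $[A]$ has label $0$. The variables of $\cU$ are the tuples $[A]$, and the alphabet is $\Z_q$. A random edge $(A,B)$ of $H$ gives the constraint
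\[
F([A])+\ell_A=F([B])+\ell_B .
\]
Assignments $F$ correspond bijectively to folded maps $\Lambda(A)=F([A])+\ell_A$, and the value of $F$ is $\Pr[\Lambda(A)=\Lambda(B)]$. So $\opt(\cU)>1-2\e$ in the \yes{} case. In the \no{} case, \eqref{eq:fold} and Lemma~\ref{lem:tail} give
\[
\opt(\cU)\le q\,\Gamma_{1-\e}(1/q)+\gamma/2\le2q^{-\e/(2-\e)}+\gamma/2 .
\]
Finally, a set of variables has the same volume and expansion as its preimage in $H$ under $A\mapsto[A]$. So the constraint graph inherits the expansion bound.
\end{proof}

\begin{remark}
The bounds above have constant slack, which absorbs two formalities. First, we discard the constraints with $[A]=[B]$. Their total weight is at most $N/|V|$, since the position of $b'_N$ is uniform and independent of $A$. Second, if $\e$ is irrational we run the reduction with a nearby rational, using that $\Gamma_\rho(x)$ is continuous in $\rho$, uniformly in $x$.
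\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Assume the Small-Set Expansion Hypothesis. Given $\e,\zeta,M$, put $\theta=\e/(4-\e)$. Choose $\delta$ with $2(M\delta)^\theta<\e/2$ and $q$ with $2q^{-\theta}\le\zeta/2$. Apply Theorem~\ref{thm:main} with $\e/2$ in place of $\e$ and with $\gamma=\min\{\e\delta,\zeta\}/2$. In the \yes{} case, $\opt(\cU)>1-\e$. In the \no{} case, $\opt(\cU)<\zeta$, and Lemma~\ref{lem:tail} gives $1-\Phi(S)\le2(M\delta)^\theta+\gamma/\delta<\e$ whenever $\delta\le\mu(S)\le M\delta$. This is Hypothesis~\ref{hyp:ug}. For the converse, see Appendix~\ref{app:converse}.
\end{proof}

\appendix

\section{Further Proofs: The Known Converse}\label{app:converse}

We show that Hypothesis~\ref{hyp:ug} implies the Small-Set Expansion Hypothesis. The implication is due to \cite{RS10}, and the test and decoding below are those of \cite{KKMO07}.

For $g\colon[Q]^q\to[0,1]$, let $\Inf_i^{\le d}(g)$ be the total squared norm of the Efron--Stein components of $g$ that involve coordinate $i$ and have degree at most $d$. It is convex in $g$, it is at most $1$, and its sum over $i$ is at most $d$.

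\begin{theorem}[{Majority is Stablest \cite[Theorem 4.4]{MOO10}}]\label{thm:mis}
For $Q\ge2$, $\rho\in(0,1)$ and $\nu>0$, there are $\tau>0$ and $d\in\N$ such that the following holds for every $q$. If $g\colon[Q]^q\to[0,1]$ has $\Inf_i^{\le d}(g)<\tau$ for all $i$, then $\E g(x)g(y)\le\Gamma_\rho(\E g)+\nu$, where $x,y$ are $\rho$-correlated independently in each coordinate.
\end{theorem}

\paragraph{The reduction.}
Let $\eta\in(0,1)$ be rational. Put $\rho=1-\eta/4$ and $\theta=(1-\rho)/(1+\rho)$, and choose an integer $K$ with $2(3/K)^\theta+2/K\le\eta/2$. In Hypothesis~\ref{hyp:ug} take $\e=1/(2K^2)$ and $M=4K^2$, which fixes $\delta$. Let $Q=\lfloor1/(K\delta)\rfloor$ and $\alpha=1/Q\in[K\delta,2K\delta]$. Take $\tau,d$ from Theorem~\ref{thm:mis} with $\nu=\alpha/K$, and let $\zeta=\nu\tau^2/(16d)$, which fixes $q$. We reduce to \SSE$(\eta,\alpha)$.

Let $\cU$ have variables $\cV$, alphabet $[q]$ and constraint graph $G$. Define a graph $H$ on $\cV\times[Q]^q$ as follows. Draw $u\sim\mu$, two independent constraints $(u,v,\pi)$ and $(u,v',\pi')$ at $u$, and $x,y$ as in Theorem~\ref{thm:mis}. Join $(v,x\circ\pi)$ to $(v',y\circ\pi')$.

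\paragraph{Completeness.}
If $F$ has value greater than $1-\e$, then the set $\{(v,x):x_{F(v)}=1\}$ has volume $\alpha$ and expansion at most $2\e+(1-\rho)\le\eta/2$.

\paragraph{Soundness.}
Let $\cU$ be a \no{} instance, and let $f\colon\cV\times[Q]^q\to[0,1]$ have mean $\alpha$. Put $f_v=f(v,\cdot)$ and $h(v)=\E f_v$. Let $g_u(x)$ be the average of $f_v(x\circ\pi)$ over the constraints at $u$. Then $\ip{f,Hf}=\E_u\E g_u(x)g_u(y)$, and $\E g_u=\varphi(u)$ for $\varphi=Gh$.

Call $u$ \emph{bad} if $\Inf^{\le d}_i(g_u)\ge\tau$ for some $i=i(u)$. By convexity, for at least a $\tau/2$ fraction of the constraints at a bad $u$, the label $\pi^{-1}(i(u))$ lies in $L_v=\{j:\Inf_j^{\le d}(f_v)\ge\tau/2\}$. Also $|L_v|\le2d/\tau$. Let each variable $v$ toss a fair coin and take either $i(v)$ or a random element of $L_v$, or an arbitrary label if its choice is undefined. The expected value of this assignment is at least $\Pr[u\text{ is bad}]\cdot\tau^2/(16d)$. Hence $\Pr[u\text{ is bad}]\le\nu$. Theorem~\ref{thm:mis}, Lemma~\ref{lem:tail} and H\"older's inequality now give
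\[
\ip{f,Hf}\le2\E\varphi^{1+\theta}+2\nu\le2\alpha^{1-\theta}\bigl(\E\varphi^2\bigr)^\theta+2\alpha/K .
\]
The set $T=\{\varphi>1/K\}\cup\{h>1/K\}$ has volume at most $2K\alpha\le M\delta$. Either $\mu(T)<\delta$ or the expansion promise applies to $T$, so $G(T,T)\le\max\{\delta,2K\alpha\e\}=\alpha/K$. Therefore $\E\varphi^2=\ip{\varphi,Gh}\le2\alpha/K+G(T,T)\le3\alpha/K$. By the choice of $K$, we get $\ip{f,Hf}\le\eta\alpha/2$.

\paragraph{Regularity.}
Let $\xi=\eta\alpha/6$ and $W=\lceil|\cV|/\xi\rceil$. Replace each vertex $(v,x)$ by $n_v=\lceil W\mu(v)\rceil$ copies, and send each endpoint of an edge to a random copy. Scale the weights by $W/\sum_vn_v\ge1-\xi$, and restore the missing weight as loops so that the graph becomes regular.

In the \yes{} case, the copies of the set above still have volume $\alpha$ and expansion at most $\eta/2$. In the \no{} case, take any set of volume $\alpha$, and let $f$ be its indicator averaged over copies. The weight inside the set is at most $\ip{f,Hf}+\xi$, and $|\E f-\alpha|\le\xi$. Correcting the mean of $f$ to $\alpha$ changes $\ip{f,Hf}$ by at most $2\xi$. So the weight inside the set is at most $\eta\alpha/2+3\xi=\eta\alpha$, as required. \qed

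\end{document}
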